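\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title{Eigenvalue coincidences and isotropic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colarusso and Evens showed that the irreducible components of the eigenvalue coincidence varieties in $\mathfrak{so}(n,\mathbb{C})$ correspond to the $SO(n-1,\mathbb{C})$-orbits on the flag variety. We give a short proof by linear algebra, which is the same in types $B$ and $D$. The point is that the number of coincidences of a matrix equals the dimension of any maximal isotropic subspace among those that it preserves in $\mathbb{C}^{n-1}$. We also give a direct proof of their extension of Kostant's regularity criterion.
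\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the eigenvalues that an element of $\fg=\fso(n,\C)$ shares with its projection to $\fk=\fso(n-1,\C)$. In \cite{CE}, Colarusso and Evens used the orbits of $K=SO(n-1,\C)$ on the flag variety $\B$ of $\fg$ to decompose the variety of elements with a given number of shared eigenvalues, extending their results for $\fgl(n,\C)$ in \cite{CEgl}. Our purpose is to deduce their theorem from an elementary statement about a single matrix.

To be precise, let $n\geq 3$, and let $r_n=\lfloor n/2\rfloor$ and $r=r_{n-1}=\lfloor (n-1)/2\rfloor$ be the ranks of $\fg$ and $\fk$. For $x\in\fg$, with projection $x_{\fk}\in\fso(n-1,\C)$, list the eigenvalues of $x$ as $\pm b_1,\dots,\pm b_{r_n}$ and those of $x_{\fk}$ as $\pm a_1,\dots,\pm a_r$, after discarding one zero from the matrix of odd size. Let $c(x)$ be the largest number of equalities $b_j=\pm a_k$ that hold with no index $j$ and no index $k$ used twice. The \emph{eigenvalue coincidence varieties} are
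\[
\fg(\geq i):=\{x\in\fg:\ c(x)\geq i\},\qquad i=0,\dots,r.
\]
For a $K$-orbit $Q=K\cdot\fb$ in $\B$, put $Y_Q:=\Ad(K)\fb\subset\fg$.

\begin{thm}[{\cite[Theorem 1.1]{CE}}]\label{thm:main}
For $i=0,\dots,r$,
\begin{equation}\label{eq:main}
\fg(\geq i)=\bigcup_{\codim Q=i}\overline{Y_Q},
\end{equation}
and the sets on the right are the distinct irreducible components of $\fg(\geq i)$. Each has codimension $i$ in $\fg$. There are two components if $n=2l+1$ and $i=l$, and in all other cases there is one.
\end{thm}

Let $W\subset\C^n$ be the hyperplane with $\fk=\fso(W)$. The statement about a single matrix is the following.

\begin{thm}\label{thm:count}
Let $x\in\fg$, and let $E$ be maximal among the $x$-stable isotropic subspaces of $W$. Then $\dim E=c(x)$.
\end{thm}

Theorem \ref{thm:count} says that $\fg(\geq i)$ is the union of the Borel subalgebras whose isotropic flag has its $i$-th term inside $W$. By Witt's theorem, these flags make up the closures of the $K$-orbits of codimension $i$, and Theorem \ref{thm:main} follows.

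The proof in \cite{CE} first shows that $\fg(\geq i)$ is equidimensional, using the flatness of the quotient $\fg\to\fg/\!/K$, which comes from the theory of spherical varieties. This reduces the problem to a matrix computation for generic $x_{\fk}$. It also constructs orbit representatives by the monoid action of Richardson and Springer, and attaches a parabolic subalgebra to each; these steps are carried out separately in types $B$ and $D$. The later treatment of the nilfibre in \cite{CEGZ} again uses flatness, along with Luna's slice theorem. Since Theorem \ref{thm:count} holds for every $x$, we need none of these tools, and flatness becomes a consequence (Remark \ref{r:flat}).

The closest antecedent of our argument is the study of stability for Gan--Gross--Prasad pairs by Nelson and Venkatesh \cite[\S 14]{NV}, where the condition $c(x)=0$ is characterized by the absence of isotropic eigenvectors in $W$. Lemmas \ref{l:isotropic} and \ref{l:step} below reprove this, and we claim no originality for them or for their proofs. What we add is the iteration that counts all coincidences with multiplicity, and its use in proving Theorem \ref{thm:main}. The list of $K$-orbits on $\B$ is well known (see \cite{Col}, and \cite{CEflags} for representatives given as flags), and Witt's theorem is a standard way to obtain such lists. The use of the Grothendieck resolution to study $Y_Q$ follows \cite{CEgl, CE}.

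A second theorem of \cite{CE} extends Kostant's criterion for regularity to the action of $K$ on $\fg$. For completeness we prove it as well (Theorem \ref{thm:Kostant}).

The plan of the paper is as follows. Section \ref{s:prelim} fixes notation and describes the $K$-orbits on $\B$. Theorems \ref{thm:count} and \ref{thm:main} are proved in Section \ref{s:main}. Section \ref{s:Kostant}, which is independent of the others, treats Kostant's criterion.

\section{Preliminaries}\label{s:prelim}

\subsection{Realization of the pair $(\fg,\fk)$}

Let $V=\C^n$ carry a nondegenerate symmetric bilinear form $\beta$, and let $G=SO(V)$. Fix $v\in V$ with $\beta(v,v)=1$, and put $W=v^{\perp}$, so that $K=SO(W)$ is the stabilizer of $v$ in $G$. Then $\fk$ is the fixed algebra of the involution $\theta$ given by conjugation by the reflection in $v$. The projection $x_{\fk}=\frac12(x+\theta x)$ kills $v$, and we regard it as the element of $\fso(W)$ given by
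\begin{equation}\label{eq:xk}
x_{\fk}w=xw-\beta(xw,v)\,v,\qquad w\in W.
\end{equation}

A subspace is \emph{isotropic} if $\beta$ vanishes identically on it. As usual, we identify $\B$ with the variety of isotropic flags
\[
F=(0=F_0\subset F_1\subset\dots\subset F_r),\qquad \dim F_j=j,
\]
by letting $F$ correspond to its stabilizer $\fb_F\subset\fg$. (When $n=2l$ the flag stops at dimension $r=l-1$. The two maximal isotropic subspaces containing $F_r$ are automatically $\fb_F$-stable.)

\begin{nota}
If $U$ is a nondegenerate quadratic space and $y\in\fso(U)$, we define a monic polynomial $p_y$ by
\[
\det(t-y)=t^{e}\,p_y(t^2),\qquad e\in\{0,1\},\quad e\equiv\dim U \pmod 2 .
\]
The roots of $p_x$ and $p_{x_{\fk}}$ are the $b_j^2$ and the $a_k^2$, so
\begin{equation}\label{eq:gcd}
c(x)=\deg\gcd(p_x,\,p_{x_{\fk}}).
\end{equation}
\end{nota}

Besides basic facts on algebraic groups and varieties, the proof of Theorem \ref{thm:main} quotes two classical results.
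\begin{enumerate}
\item[(A)] (Witt's theorem, \cite[Theorem 3.9]{Artin}.) A linear isomorphism between two subspaces of $V$ that preserves $\beta$ extends to an element of $O(V)$.
\item[(B)] Every Borel subalgebra contains an element that lies in no other Borel subalgebra, namely a regular nilpotent element \cite[\S 3.2]{CG}.
\end{enumerate}

\subsection{The varieties $Y_Z$}

For any subset $Z\subset\B$, let $Y_Z:=\bigcup_{F\in Z}\fb_F$. For a $K$-orbit this agrees with the notation of the introduction.

\begin{lem}\label{l:Y}
\begin{enumerate}
\item If $Y_Z\subset Y_{Z'}$, then $Z\subset Z'$.
\item If $Q$ is a $K$-orbit, then $\overline{Y_Q}=Y_{\overline Q}$, and this variety is irreducible of codimension $\codim Q$ in $\fg$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from (B). For (2), let $\mu$ and $\pi$ be the projections of $\{(x,F)\in\fg\times\B: x\in\fb_F\}$ to $\fg$ and $\B$, so that $Y_Z=\mu(\pi^{-1}(Z))$. As $\pi$ is a vector bundle and $K$ is connected, $\pi^{-1}(\overline Q)$ is irreducible of dimension $\dim\fg-\codim Q$, and $\pi^{-1}(Q)$ is dense in it. As $\mu$ is proper, $Y_{\overline Q}$ is closed and irreducible, and $Y_Q$ is dense in it. By (B), the surjection $\pi^{-1}(\overline Q)\to Y_{\overline Q}$ has a one-point fibre, so the two varieties have the same dimension.
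\end{proof}

\subsection{The $K$-orbits on $\B$}

For $i=0,\dots,r$, consider the closed $K$-stable set
\[
Z_i:=\{F\in\B:\ F_i\subset W\}.
\]

\begin{prop}\label{p:orbits}
The irreducible components of $Z_i$ are the closures of the $K$-orbits of codimension $i$. There are two of them if $n=2i+1$, and one otherwise.
\end{prop}

\begin{proof}
We fix the flag and move the vector. Choose $F\in\B$, let $\widetilde B$ be its stabilizer in $O(V)$, and let $B=\widetilde B\cap G$. This is a Borel subgroup of $G$, and it is the identity component of $\widetilde B$. Put
\[
S=\{u\in V:\beta(u,u)=1\},\qquad S_i=S\cap F_i^{\perp}\quad(0\le i\le r),\qquad S_{r+1}=\emptyset .
\]
The maps $g\mapsto gF$ and $g\mapsto g^{-1}v$ identify $\B$ with $G/B$ and $S$ with $K\backslash G$. Since $B$ and $K$ are connected, pulling back to $G$ along either map respects closures, codimensions and irreducible components. The $K$-orbits on $\B$ and the $B$-orbits on $S$ both pull back to the double cosets $KgB$, while $Z_i$ and $S_i$ both pull back to $\{g: \beta(gF_i,v)=0\}$. So we may prove the assertion for $S_i$ and the $B$-orbits on $S$.

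The form $\beta$ has rank $n-2i$ on $F_i^{\perp}\cong\C^{n-i}$, so in suitable coordinates $S_i$ is the hypersurface
\[
z_1^2+\dots+z_{n-2i}^2=1\quad\text{in }\C^{n-i}.
\]
This is a pair of parallel hyperplanes if $n-2i=1$, and is irreducible otherwise. In particular $S_i$ has pure codimension $i$ in $S$, and $S_i^{\circ}:=S_i\setminus S_{i+1}$ is open and dense in $S_i$.

Given $u\in S_i^{\circ}$, there are vectors $f_1,\dots,f_r$ such that
\[
F_j=\operatorname{span}(f_1,\dots,f_j)\quad\text{and}\quad\beta(u,f_j)=\delta_{j,i+1}\qquad(1\le j\le r).
\]
Indeed, start from any basis adapted to $F$ and, if $i<r$, rescale $f_{i+1}$ and subtract multiples of it from the later vectors. The vectors $u,f_1,\dots,f_r$ are linearly independent because $u$ is not isotropic, and their Gram matrix depends only on $i$. By (A), the $\widetilde B$-stable set $S_i^{\circ}$ is a single $\widetilde B$-orbit, so its irreducible components are $B$-orbits. Since $S_0^{\circ},\dots,S_r^{\circ}$ partition $S$, these are all the $B$-orbits of codimension $i$. Their closures are the components of $S_i$.
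\end{proof}

\section{Eigenvalue coincidence varieties and isotropic flags}\label{s:main}

\subsection{Counting coincidences}

In this subsection $V$ may have any positive dimension, and $x_{\fk}$ and $c(x)$ are defined by (\ref{eq:xk}) and (\ref{eq:gcd}).

\begin{lem}\label{l:isotropic}
If $y\in\fso(U)$ and $p_y(a^2)=0$, then $y$ has an isotropic eigenvector with eigenvalue $a$.
\end{lem}

\begin{proof}
If $a\neq0$, any eigenvector $u$ for $a$ will do, since $2a\beta(u,u)=\beta(yu,u)+\beta(u,yu)=0$. If $a=0$, then $t^2$ divides $\det(t-y)$. So either $\dim\ker y\geq2$, in which case $\ker y$ contains a nonzero isotropic vector, or there is a nonzero $u=yz$ with $yu=0$, in which case $\beta(u,u)=-\beta(z,yu)=0$.
\end{proof}

\begin{lem}[{cf.\ \cite[\S 14]{NV}}]\label{l:step}
If $c(x)\geq1$, then $x$ has an isotropic eigenvector in $W$.
\end{lem}

\begin{proof}
Let $a^2$ be a common root of $p_x$ and $p_{x_{\fk}}$. Lemma \ref{l:isotropic} gives nonzero isotropic vectors $u\in V$ and $w\in W$ with $xu=au$ and $x_{\fk}w=-aw$. By (\ref{eq:xk}), $xw=-aw+\lambda v$ for some $\lambda\in\C$. Then
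\[
0=\beta(xu,w)+\beta(u,xw)=\lambda\,\beta(u,v).
\]
If $\lambda=0$, take $w$. Otherwise $u\in W$, and we take $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Since $E\subset W$, we have $v\in E^{\perp}$. The nondegenerate space $V'=E^{\perp}/E$ contains the image $v'$ of $v$, a unit vector whose orthogonal complement is $W'=(E^{\perp}\cap W)/E$. Let $x'\in\fso(V')$ be induced by $x$. By (\ref{eq:xk}), $x_{\fk}$ agrees with $x$ on $E$, and it induces on $W'$ the projection $x'_{\fk}$ of $x'$ defined by $v'$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $x$ on $E$, where $d=\dim E$. The spaces $V/E^{\perp}$ and $W/(E^{\perp}\cap W)$ are both dual to $E$, so $x$ and $x_{\fk}$ respectively act on them with eigenvalues $-\lambda_1,\dots,-\lambda_d$. Hence
\[
p_x=h\,p_{x'}\quad\text{and}\quad p_{x_{\fk}}=h\,p_{x'_{\fk}},\qquad\text{where } h(s)=\prod_{j=1}^d(s-\lambda_j^2).
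\]
Thus $c(x)=d+c(x')$. If $c(x')\geq1$, Lemma \ref{l:step} gives an $x'$-stable isotropic line in $W'$. Its preimage in $E^{\perp}\cap W$ is $x$-stable and isotropic, contradicting the maximality of $E$. Therefore $c(x)=d$.
\end{proof}

\subsection{The irreducible components of $\fg(\geq i)$}

\begin{cor}\label{c:union}
For $i=0,\dots,r$, we have $\fg(\geq i)=Y_{Z_i}$.
\end{cor}

\begin{proof}
If $x\in\fb_F$ with $F\in Z_i$, then $F_i$ is an $x$-stable isotropic subspace of $W$. It lies in a maximal one, so $c(x)\geq i$ by Theorem \ref{thm:count}.

Conversely, let $c(x)\geq i$. Triangularizing $x$ on a subspace $E$ as in Theorem \ref{thm:count} gives $x$-stable isotropic subspaces $F_1\subset\dots\subset F_i$ of $W$ with $\dim F_j=j$. As long as $j<r$, the space $F_j^{\perp}/F_j$ has dimension at least $3$, so by Lemma \ref{l:isotropic} it contains an $x$-stable isotropic line $F_{j+1}/F_j$. In this way we obtain a flag $F\in Z_i$ with $x\in\fb_F$.
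\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Corollary \ref{c:union}, Proposition \ref{p:orbits} and Lemma \ref{l:Y}(2) in turn, we get
\[
\fg(\geq i)=Y_{Z_i}=\bigcup_{\codim Q=i}Y_{\overline Q}=\bigcup_{\codim Q=i}\overline{Y_Q},
\]
and each term is closed and irreducible of codimension $i$. The sets $\overline Q$ are the distinct components of $Z_i$, so by Lemma \ref{l:Y}(1) no term contains another. The number of terms is given by Proposition \ref{p:orbits}.
\end{proof}

\begin{rem}\label{r:flat}
The flatness used in \cite{CE} can now be read off. Let $\Phi_n:\fg\to\C^{r+r_n}$ send $x$ to the values of homogeneous free generators of $\C[\fk]^K$ at $x_{\fk}$ and of $\C[\fg]^G$ at $x$. If $\Phi_n(x)=0$, then $x$ and $x_{\fk}$ are nilpotent, so $c(x)=r$. By Corollary \ref{c:union}, $x$ lies in the nilradical of $\fb_F$ for some $F\in Z_r$. Hence
\[
\dim\Phi_n^{-1}(0)\leq\dim Z_r+\dim\B=\dim\fg-r_n-r .
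\]
The coordinates of $\Phi_n$ therefore form a homogeneous regular sequence in $\C[\fg]$, and so $\Phi_n$ is flat.
\end{rem}

\section{Kostant's criterion for the action of $K$}\label{s:Kostant}

In this section $(\fg,K)$ is either the pair above or $(\fgl(n,\C),GL(n-1,\C))$, with $K$ in the upper left corner of $G=GL(n,\C)$. In both cases $x\mapsto x_{\fk}$ is the orthogonal projection for the trace form, and the ranks $r_n$ of $\fg$ and $r_{n-1}$ of $\fk$ satisfy
\begin{equation}\label{eq:ranks}
\dim\fg-\dim\fk=r_n+r_{n-1}.
\end{equation}
Let $f_{n,1},\dots,f_{n,r_n}$ be free generators of $\C[\fg]^G$. Let $f_{n-1,1},\dots,f_{n-1,r_{n-1}}$ be free generators of $\C[\fk]^K$, viewed as functions on $\fg$ through the projection. (These are the generators of $\C[\fg]^K$ used in \cite{CE}. The argument does not use the fact that they generate.)

We identify differentials with elements of $\fg$ by the trace form. Kostant's theorem \cite[Theorem 9]{Kostant} states that the elements $df_{n,j}(x)$ of the centralizer $\fz_{\fg}(x)$ are linearly independent exactly when $\dim\fz_{\fg}(x)$ takes its minimal value $r_n$. They then form a basis of $\fz_{\fg}(x)$. The same holds for the elements $df_{n-1,j}(x)$ of $\fz_{\fk}(x_{\fk})$.

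\begin{thm}[{\cite[Theorem 1.2]{CE}}]\label{thm:Kostant}
The orbit $\Ad(K)x$ has maximal dimension if and only if the $r_{n-1}+r_n$ differentials $df_{n-1,j}(x)$, $df_{n,j}(x)$ are linearly independent.
\end{thm}

The proof in \cite{CE} uses results of Panyushev on spherical pairs. Inequality (\ref{eq:ineq}) below is the one case of them that is needed, and we check it directly.

\begin{proof}
Put $A=\fz_{\fg}(x)$ and $A'=\fz_{\fk}(x_{\fk})$. The projection to $\fk$ is $K$-equivariant, so $A\cap A'$ is the stabilizer of $x$ in $\fk$.

This stabilizer vanishes for some $x$. Indeed, take a basis $v_1,\dots,v_n$ of $\C^n$ with $\fk v_1=0$, orthonormal in the orthogonal case, and set $xv_j=v_{j+1}-v_{j-1}$, where $v_0=v_{n+1}=0$. Then $x\in\fg$ has $v_1$ as a cyclic vector, so any element of $\fk$ commuting with $x$ is zero. Thus, for arbitrary $x$, the orbit has maximal dimension if and only if $A\cap A'=0$.

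By Kostant's theorem, the differentials are independent if and only if $A\cap A'=0$, $\dim A=r_n$ and $\dim A'=r_{n-1}$. It remains to see that the first condition implies the other two. For $y\in\fk$ we have $\tr(z[y,x])=\tr(y[x,z])$. This vanishes for $z\in A$, and for $z\in A'$ it equals $\tr(y[x_{\fk},z])=0$. So $A+A'$ is orthogonal to $[\fk,x]$. If $A\cap A'=0$, then $\dim[\fk,x]=\dim\fk$, and (\ref{eq:ranks}) gives
\begin{equation}\label{eq:ineq}
\dim A+\dim A'\leq r_n+r_{n-1}.
\end{equation}
Since $\dim A\geq r_n$ and $\dim A'\geq r_{n-1}$, both are equalities.
\end{proof}

\end{document}
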